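\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\red}{\mathrm{red}}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\chr}{char}

\numberwithin{equation}{section}

\begin{document}

\title[The isomorphism problem for monoid algebras]{A negative answer to the isomorphism problem for monoid algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

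\begin{abstract}
Let $\Pi$ be a non-empty set of prime numbers. We construct continuum many pairwise non-isomorphic countable monoids, all commutative, cancellative, torsion-free, reduced and root closed, such that the algebras of any two of them over a field $K$ are isomorphic if and only if the characteristic of $K$ lies in $\Pi$. Thus the isomorphism problem for monoid algebras, which Gubeladze answered affirmatively for affine monoids, has a negative answer over every field of positive characteristic. As applications, we obtain half-factorial counterexamples, we determine the fields over which the problem has a positive answer for monoids with $p$-divisible quotient group, and we extend Gotti's theorem on Puiseux monoids to reduced primary monoids.
\end{abstract}

\maketitle

\section{Introduction}

A monoid algebra $K[S]$ comes with a distinguished basis, and the isomorphism problem asks how much of this basis the algebra remembers: does an isomorphism $K[S]\cong K[T]$ of $K$-algebras force $S\cong T$? An early account of the problem is given in Gilmer's book \cite[\S 25]{Gil84}. In the presence of zero-divisors there are easy counterexamples; for instance, all abelian groups of order $n$ have the complex group algebra $\mathbb C^n$. The case of interest is therefore the one where $K[S]$ is a domain, that is, where $S$ is commutative, cancellative and torsion-free. If such an $S$ is a group, it can be read off from the units of $K[S]$. In general the units give no information, and the monomials are not determined by the algebra, as the polynomial ring shows.

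In 1982, Demushkin \cite{De82} proposed a positive answer for finitely generated normal monoids without non-trivial units. In 1998, Gubeladze \cite{Gu98} corrected and extended his arguments and settled the problem affirmatively for finitely generated torsion-free monoids (see also \cite[Chapter 5]{BG09}). Later, Gotti \cite[Theorem 3.2]{Go22} gave a positive answer for Puiseux monoids (submonoids of $\Q_{\geq 0}$), and pointed out that the problem had hardly been explored for monoids that are not finitely generated. The theorems of Gubeladze and Gotti hold in every characteristic. We are not aware of an earlier counterexample, over any field, in which $K[S]$ is a commutative domain.

Our starting point is the idea behind the characterization of weakly Krull monoid algebras by Fadinger and Windisch \cite{FW22}: a height-one prime ideal of $K[S]$ either is induced by a height-one prime ideal of $S$ or comes from the group algebra of the quotient group of $S$. If $K[S]=K[T]$, this dichotomy is available twice, and the two bases can differ by more than scalars only if some prime is of the first kind for $S$ and of the second kind for $T$. We show that one can then find such a prime whose localization is a valuation domain with value group $\Z$ or, in characteristic $p$, with value group $\Z[1/p]$. (An exceptional role of $p$-divisibility is also visible in the work of Chang, Fadinger and Windisch \cite{CFW22} on the weakly Krull property.) The second value group does not occur for finitely generated monoids, and it is the source of our counterexamples.

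In Section 3, we prove that for every non-empty set $\Pi$ of primes there are continuum many pairwise non-isomorphic countable, reduced, root closed, torsion-free monoids whose algebras over a field $K$ are all isomorphic if $\chr K\in\Pi$, and pairwise non-isomorphic otherwise (Theorem \ref{main}). In particular, the isomorphism problem has a negative answer over every field of positive characteristic, and one pair of monoids serves for all these fields. The simplest instance is written out in Example \ref{five}. Two classical devices enter the construction. One is the passage between two embeddings of an affine scheme through the graph of a map, by means of triangular automorphisms (cf. \cite{Ka91, Sr91}). The other is the absorption argument known as the Eilenberg swindle. In Section 4, we show that the counterexamples can be chosen half-factorial, we solve the problem over all fields for the class of monoids with $p$-divisible quotient group, and we recover Gotti's theorem in a more general form.


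\section{Preliminaries}

Throughout, $\N=\{1,2,\hdots\}$, $\N_0=\N\cup\{0\}$, and $K$ is a field. A monoid is a commutative cancellative semigroup with neutral element, written additively. Isomorphisms of monoid algebras are understood to be linear over the coefficient ring. For a monoid $S$, we write
\begin{itemize}
\item $\mathsf q(S)$ for its \textit{quotient group}, and call $S$ \textit{torsion-free} if $\mathsf q(S)$ is,
\item $S^\times$ for its group of units and $S_{\red}=S/S^\times$, and call $S$ \textit{reduced} if $S^\times=\{0\}$,
\item $\mathfrak X(S)$ for the set of its minimal non-empty prime ideals, called \textit{height-one} primes,
\item $S_P=\{s-u\mid s\in S,\ u\in S\setminus P\}$ for its localization at a prime ideal $P$.
\end{itemize}
The prime ideals of $S_P$ correspond to the prime ideals of $S$ contained in $P$. The monoid $S$ is \textit{root closed} if $g\in\mathsf q(S)$, $n\in\N$ and $ng\in S$ imply $g\in S$, and it is \textit{primary} if $S\setminus S^\times$ is its only non-empty prime ideal.

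Let $S$ be torsion-free with quotient group $G$. The monomials of $K[S]$ are written $X^s$, and $K[I]$ is the span of $\{X^s\mid s\in I\}$ for $I\subseteq S$. The algebra $K[S]$ is a domain whose units are the elements $cX^s$ with $c\in K^\times$ and $s\in S^\times$ \cite[Theorems 8.1 and 11.1]{Gil84}, and $K[G]$ is its localization at the set of monomials. The algebra of a direct sum of monoids is the tensor product (that is, the coproduct) of the algebras of the summands.

For a prime number $p$, we set $\Lambda_p=\Z[1/p]$ and $\Lambda_p^+=\Lambda_p\cap\Q_{\geq 0}$. Let $\Omega$ be a set, and let $L^+$ be the monoid of finite formal sums of elements of $\Omega$ with coefficients in $\Lambda_p^+$. In $\F_p[L^+]$ we write $\omega^\lambda$ for $X^{\lambda\omega}$, so that
\[
\F_p[L^+]=\F_p[\omega^{1/p^\infty}\mid\omega\in\Omega]
\]
is the perfect closure of the polynomial ring in the variables $\omega\in\Omega$. Its Frobenius map is bijective, that is, it is a \textit{perfect} ring. Every map from $\Omega$ to a perfect $\F_p$-algebra extends uniquely to a homomorphism defined on $\F_p[L^+]$.


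\section{Main Result}

We first determine which height-one primes allow an isomorphism of monoid algebras to move monomials to non-monomials. The basic tool is the following result of Fadinger and Windisch, stated here for a field of coefficients.

\begin{lemma}[{\cite[Lemma 3.1]{FW22}}]\label{dichotomy}
Let $S$ be a torsion-free monoid with quotient group $G$. Every height-one prime ideal of $K[S]$ equals $K[P]$ for some $P\in\mathfrak X(S)$ or $Q\cap K[S]$ for some height-one prime ideal $Q$ of $K[G]$. In particular, a height-one prime ideal containing a monomial is of the first form.
\end{lemma}

The next two lemmas describe localizations at primes of the two kinds. We impose no chain condition on the group, so its group algebra need not be factorial.

\begin{lemma}\label{group}
Let $H$ be a torsion-free abelian group, let $f\in K[H]$ be a non-zero non-unit, and let $Q$ be a prime ideal minimal over $f$. Then $K[H]_Q$ is a valuation domain. Its value group is isomorphic to $\Z$, or else $\chr K=p>0$ and it is isomorphic to $\Lambda_p$. In particular, $Q$ has height one.
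\end{lemma}

\begin{proof}
Let $\mathcal H$ be the directed set of finitely generated subgroups $F\subseteq H$ with $f\in K[F]$. For $F\in\mathcal H$, the ring $K[H]$ is free over $K[F]$, so by going down $Q_F=Q\cap K[F]$ is minimal over $f$. As $K[F]$ is a Laurent polynomial ring, $Q_F$ is generated by a prime element and $V_F=K[F]_{Q_F}$ is a discrete valuation domain. The ring $K[H]_Q$ is the directed union of the $V_F$ and dominates each of them. Hence it is a valuation domain, and its value group $\Delta$ is the directed union of the infinite cyclic value groups $\Delta_F$ of the $V_F$.

\smallskip\noindent
\textbf{Claim:} For $F\subseteq F'$ in $\mathcal H$, the index $(\Delta_{F'}:\Delta_F)$ is $1$ if $\chr K=0$, and a power of $p$ if $\chr K=p$.

\begin{proof}[Proof of Claim]
By inserting intermediate groups, we may assume that $F'/F$ is infinite cyclic or of prime order $r$. Let $\pi$ generate $Q_F$. In the first case, $K[F']=K[F][Y,Y^{-1}]$, so $\pi$ stays prime and the index is $1$. In the second case, $K[F']=K[F][Y]/(Y^r-c)$ for a unit $c$ of $K[F]$, and $V_{F'}/\pi V_{F'}$ is a localization of $(V_F/\pi V_F)[Y]/(Y^r-c)$. If $r\neq\chr K$, this ring is reduced, so $\pi$ is a uniformizer of $V_{F'}$ and the index is $1$. If $r=\chr K$, the $r$-th power of every element of $K[F']$ lies in $K[F]$. Then $r\Delta_{F'}\subseteq\Delta_F$, and the index divides $r$.
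\end{proof}

Fix $F\in\mathcal H$ and identify $\Delta_F$ with $\Z$. By the claim, $\Delta=\Z$ in characteristic $0$, and $\Z\subseteq\Delta\subseteq\Lambda_p$ in characteristic $p$. A group between $\Z$ and $\Lambda_p$ is cyclic or equal to $\Lambda_p$. In all cases $\Delta$ has rank one.
\end{proof}

\begin{lemma}\label{monomial}
Let $S$ be a torsion-free monoid and let $P\in\mathfrak X(S)$. Suppose that $K[P]$ is a prime ideal such that $K[S]_{K[P]}$ is a valuation domain with value group $\Delta$. Then $(S_P)_{\red}\cong\Delta_{\geq 0}$.
\end{lemma}

\begin{proof}
Let $\mathsf v$ be the valuation and $G=\mathsf q(S)$. For $g\in S_P$ we have $\mathsf v(X^g)\geq 0$. Conversely, let $g\in G$ with $\mathsf v(X^g)\geq 0$. Then $hX^g\in K[S]$ for some $h\in K[S]\setminus K[P]$. Some exponent $u$ of $h$ lies in $S\setminus P$, and $u+g\in S$, so $g\in S_P$.

It remains to show that the homomorphism $G\to\Delta$, $g\mapsto\mathsf v(X^g)$, is onto. Let $f\in K[S]$ be non-zero with exponents $s_1,\hdots,s_n$, where $\mathsf v(X^{s_1})\leq \mathsf v(X^{s_i})$ for all $i$. Then all $s_i-s_1$ lie in $S_P$, so there is $u\in S\setminus P$ with $X^{u-s_1}f\in K[S]$. This element has the exponent $u$ and hence lies outside $K[P]$. Therefore $\mathsf v(f)=\mathsf v(X^{s_1})$.
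\end{proof}

\begin{definition}\label{movable}
Let $S$ be a torsion-free monoid. A prime $P\in\mathfrak X(S)$ is called \textit{$K$-movable} if
\begin{enumerate}
\item $(S_P)_{\red}\cong\N_0$, or
\item $\chr K=p>0$ and $(S_P)_{\red}\cong\Lambda_p^+$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{rigid}
Let $S$ and $T$ be torsion-free monoids and suppose that $S$ has no $K$-movable prime. Then every isomorphism $K[S]\to K[T]$ has the form $X^s\mapsto\chi(s)X^{\tau(s)}$ for a homomorphism $\chi\colon S\to K^\times$ and an isomorphism $\tau\colon S\to T$.
\end{proposition}

\begin{proof}
We identify the two algebras by the given isomorphism and write $Y^t$ for the monomials belonging to $T$. Let $H=\mathsf q(T)$ and $s\in S$. Assume that $X^s$ is not a unit of $K[H]$, and let $Q$ be a prime ideal of $K[H]$ minimal over $X^s$. By Lemma \ref{group}, $Q$ has height one. Since $K[H]$ is a localization of $K[S]$, the prime $Q\cap K[S]$ has height one as well. It contains $X^s$, so by Lemma \ref{dichotomy} it equals $K[P]$ for some $P\in\mathfrak X(S)$. Now $K[S]_{K[P]}=K[H]_Q$, and Lemmas \ref{group} and \ref{monomial} show that $P$ is $K$-movable, a contradiction.

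Thus $X^s=\chi(s)Y^{\tau(s)}$ with $\chi(s)\in K^\times$ and $\tau(s)\in H$, and $\tau(s)\in T$ because $X^s\in K[T]$. The maps $\chi$ and $\tau$ are homomorphisms, and $\tau$ is bijective because the $X^s$ form a basis of $K[T]$.
\end{proof}

Neither case can be dropped from Definition \ref{movable}, since $X\mapsto X+1$ defines an automorphism of $K[\N_0]$ and, in characteristic $p$, of $K[\Lambda_p^+]$. We now construct monoids all of whose height-one primes are of the second type for some prime number.

For the rest of this section, let $\Pi$ be a non-empty set of primes. For each $p\in\Pi$, we fix integers $a_p,b_p\geq 2$, not divisible by $p$, such that
\[
a_p+b_p\ \text{ is a power of }p.
\]
For instance, one can take $(3,5)$ for $p=2$ and $(2,p^2-2)$ for odd $p$. Let $L_p$ be the free $\Lambda_p$-module on a set of symbols $\Omega_p=\{x_i,y_i,z_i\mid i\in\N_0\}$, the sets $\Omega_p$ being regarded as disjoint. Let $L_p^+$ be the submonoid of elements with non-negative coordinates, and let $\deg\colon L_p\to\Lambda_p$ be the linear map with
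\[
\deg x_i=1,\qquad \deg y_i=a_p,\qquad \deg z_i=b_p .
\]
We set
\[
G_p=\{g\in L_p\mid \deg g\in a_pb_p\Lambda_p\}\qquad\text{and}\qquad M_p=G_p\cap L_p^+ .
\]
For $n\in\N_0$, we further set
\[
E_p(n)=\{x_i\mid i<n\}\cup\{y_i,z_i\mid i\in\N_0\},\qquad
I_p(n)=\{m\in M_p\mid \supp(m)\cap E_p(n)\neq\emptyset\}.
\]

\begin{definition}\label{construction}
For $\mathbf n=(n_p)_{p\in\Pi}\in\N_0^\Pi$, let
\[
B(\mathbf n)=\{0\}\cup\Big\{(m_p)_{p\in\Pi}\in\bigoplus_{p\in\Pi}M_p\ \Big|\ m_p\in I_p(n_p)\text{ for at least one }p\in\Pi\Big\}.
\]
A \textit{$\Pi$-monoid} is a direct sum $\bigoplus_{j\in J}B(\mathbf n^j)$, where $J$ is a non-empty, at most countable set and $\mathbf n^j\in\N_0^\Pi$ for $j\in J$.
\end{definition}

It is convenient to describe a $\Pi$-monoid $S=\bigoplus_{j\in J}B(\mathbf n^j)$ in coordinates. It lies in the group $G=\bigoplus_{j\in J}\bigoplus_{p\in\Pi}G_p$, whose elements we write as $g=\sum_{\omega\in\Omega}g_\omega\omega$ with $\Omega=J\times\bigcup_{p\in\Pi}\Omega_p$. We call the sets $\{j\}\times\bigcup_{p}\Omega_p$ the \textit{blocks} of $\Omega$. For $\omega=(j,w)$ with $w\in\Omega_p$, we put
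\[
\mathsf p(\omega)=p\qquad\text{and}\qquad \mathsf d(\omega)=\frac{a_pb_p}{\deg w}\in\{a_pb_p,\ b_p,\ a_p\},
\]
and we call $\omega$ \textit{marked} if $w\in E_p(n^j_p)$. Every block has infinitely many marked and infinitely many unmarked elements, and $\lambda\omega\in G$ if and only if $\lambda\in\mathsf d(\omega)\Lambda_{\mathsf p(\omega)}$. An element $g\in G$ belongs to $S$ if and only if
\begin{equation}\label{member}
\begin{gathered}
\text{all coordinates of $g$ are non-negative, and}\\
\text{every block meeting $\supp(g)$ contains a marked element of $\supp(g)$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{spectrum}
Let $S$ be a $\Pi$-monoid, with $G$ and $\Omega$ as above. For $\omega\in\Omega$, let $P_\omega=\{s\in S\mid s_\omega>0\}$.
\begin{enumerate}
\item $S$ is countable, torsion-free, reduced and root closed, and $\mathsf q(S)=G$.
\item $P_\omega$ is a prime ideal with $S_{P_\omega}=\{g\in G\mid g_\omega\geq 0\}$. The map $G\to\Lambda_{\mathsf p(\omega)}$, $g\mapsto g_\omega$, is onto, and so $(S_{P_\omega})_{\red}\cong\Lambda_{\mathsf p(\omega)}^+$.
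\item The map $\omega\mapsto P_\omega$ is a bijection from $\Omega$ to $\mathfrak X(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the following

\smallskip\noindent
\textbf{Claim:} If $g\in G$ and $g_\omega\geq 0$, then there is $s\in S$ with $s_\omega=0$ and $g+s\in S$.

\begin{proof}[Proof of Claim]
In each block meeting $\supp(g)$, choose a marked element different from $\omega$. Let $F$ be the finite set consisting of these elements and of $\supp(g)\setminus\{\omega\}$. Put $s=N\sum_{\eta\in F}\mathsf d(\eta)\eta$, where $N\in\N$ is so large that $(g+s)_\eta>0$ for all $\eta\in F$. Then $s_\omega=0$, and both $s$ and $g+s$ satisfy \eqref{member}.
\end{proof}

1. Given $g\in G$, the claim applied to some $\omega\notin\supp(g)$ shows that $g\in\mathsf q(S)$. So $\mathsf q(S)=G$, which is countable and torsion-free. As its elements have non-negative coordinates, $S$ is reduced. It is root closed because, for $g\in G$ and $n\in\N$, condition \eqref{member} holds for $g$ if it holds for $ng$.

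2. Since coordinates are non-negative on $S$, the set $P_\omega$ is a prime ideal and $g_\omega\geq 0$ for all $g\in S_{P_\omega}$. The reverse inclusion is the claim. Write $\omega=(j,w)$ with $w\in\Omega_p$, and let $\eta=(j,x_i)$ with $x_i\in\Omega_p\setminus\{w\}$. For $\lambda\in\Lambda_p$, the element $\lambda\omega-\lambda\deg(w)\eta$ lies in $G$ and has $\omega$-coordinate $\lambda$.

3. The monoid $\Lambda_p^+$ is primary, so $P_\omega\in\mathfrak X(S)$ by 2. If $\eta\neq\omega$, then $-\mathsf d(\eta)\eta$ lies in $S_{P_\omega}$ but not in $S_{P_\eta}$, so $P_\omega\neq P_\eta$.

It remains to show that every non-empty prime ideal $P$ contains some $P_\omega$. Assume that it does not, and let $s\in P$. For each $\omega\in\supp(s)$ choose an element of $P_\omega\setminus P$, and let $t$ be the sum of these elements. Then $t\notin P$ and $\supp(s)\subseteq\supp(t)$. For large $N\in\N$, the element $Nt-s$ has non-negative coordinates and the same support as $t$, so it lies in $S$ by \eqref{member}. Hence $Nt\in s+S\subseteq P$ and $t\in P$, a contradiction.
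\end{proof}

The height-one spectrum now allows us to tell $\Pi$-monoids apart.

\begin{proposition}\label{distinct}
If two $\Pi$-monoids $\bigoplus_{j\in J}B(\mathbf n^j)$ and $\bigoplus_{j\in J'}B(\mathbf m^j)$ are isomorphic, then $\{\mathbf n^j\mid j\in J\}=\{\mathbf m^j\mid j\in J'\}$.
\end{proposition}

\begin{proof}
We recover the set $\{\mathbf n^j\mid j\in J\}$ from the abstract monoid $S=\bigoplus_{j\in J}B(\mathbf n^j)$. By Lemma \ref{spectrum}, we may identify $\Omega$ with $\mathfrak X(S)$, and the support of $s\in S$ becomes the set of height-one primes containing $s$. Let $U_\omega=(S_{P_\omega})^\times=\{g\in G\mid g_\omega=0\}$. The following descriptions refer only to the monoid structure.
\begin{itemize}
\item[(a)] $\mathsf p(\omega)$ is the unique prime $p$ for which $G/U_\omega\cong\Lambda_p$.
\item[(b)] $\mathsf d(\omega)$ is the index of $U_\omega+\bigcap_{\eta\neq\omega}U_\eta$ in $G$. Indeed, with $p=\mathsf p(\omega)$ the intersection is $\mathsf d(\omega)\Lambda_p\omega$. So the quotient is $\Lambda_p/\mathsf d(\omega)\Lambda_p$, which has order $\mathsf d(\omega)$ because $p\nmid\mathsf d(\omega)$.
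\item[(c)] $\omega$ is marked if and only if some element of $S$ has support $\{\omega\}$.
\item[(d)] An unmarked $\omega$ and a marked $\eta$ lie in the same block if and only if some element of $S$ has support $\{\omega,\eta\}$.
\end{itemize}
Here (c) and (d) follow from \eqref{member}, using the elements $\mathsf d(\omega)\omega$ and $\mathsf d(\omega)\omega+\mathsf d(\eta)\eta$.

Let $\omega$ be an unmarked element of the block with index $j$. Since $a_p,b_p<a_pb_p$, the entry $n_p^j$ is the number of marked $\eta$ in the block of $\omega$ with $\mathsf p(\eta)=p$ and $\mathsf d(\eta)=a_pb_p$. By (a)--(d), the vector $\mathbf n^j$ is therefore determined by $S$ and $P_\omega$. As every block contains unmarked elements, we obtain all the $\mathbf n^j$ in this way.
\end{proof}

In contrast, the monoid algebra in characteristic $p$ does not see the entry $n_p$.

\begin{proposition}\label{iso}
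Let $\chr K=p\in\Pi$, and let $\mathbf n,\mathbf m\in\N_0^\Pi$ satisfy $n_r=m_r$ for all $r\in\Pi\setminus\{p\}$. Then $K[B(\mathbf n)]\cong K[B(\mathbf m)]$.
\end{proposition}

\begin{proof}
By extension of scalars, it suffices to treat $K=\F_p$. Write $a=a_p$, $b=b_p$ and $q=a+b$, and consider the perfect ring
\[
C=\F_p[L_p^+]=\F_p[x_i^{1/p^\infty},y_i^{1/p^\infty},z_i^{1/p^\infty}\mid i\in\N_0].
\]
It is graded by $\Lambda_p$ through the map $\deg$, and $\F_p[M_p]$ is the sum of the homogeneous components with degree in $ab\Lambda_p$. For $n\in\N_0$, let $\mathfrak a_n\subseteq C$ be the span of the monomials involving at least one variable from $E_p(n)$. Then $\mathfrak a_n\cap\F_p[M_p]=\F_p[I_p(n)]$.

\smallskip\noindent
\textbf{Claim:} For all $n,m\in\N_0$, there is a graded automorphism $\psi$ of $C$ with $\psi(\mathfrak a_n)=\mathfrak a_m$.

\begin{proof}[Proof of Claim]
Recall that $q$ is a power of $p$. We define endomorphisms $\alpha_n$ and $\beta_n$ of $C$ by
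\begin{align*}
\alpha_n&\colon\quad y_i\mapsto y_i+x_{n+i}^{a},\qquad z_i\mapsto z_i+x_{n+i}^{b},\\
\beta_n&\colon\quad x_{n+i}\mapsto x_{n+i}-(y_iz_i)^{1/q}
\end{align*}
for $i\in\N_0$, all other variables being fixed. In both cases the added terms involve only fixed variables. Hence $\alpha_n$ and $\beta_n$ are automorphisms, whose inverses are obtained by changing the signs of these terms. They send each variable to a homogeneous element of the same degree, since $(y_iz_i)^{1/q}$ has degree $(a+b)/q=1$. Taking $p$-th roots is additive, so the $p$-th root of a homogeneous element of degree $\lambda$ is homogeneous of degree $\lambda/p$. It follows that $\alpha_n$ and $\beta_n$ are graded.

Let $C'=\F_p[t_i^{1/p^\infty}\mid i\in\N_0]$, and let $\pi_n\colon C\to C'$ send $x_{n+i}$ to $t_i$ for $i\in\N_0$ and the variables in $E_p(n)$ to $0$. The monomials outside $\mathfrak a_n$ are mapped to pairwise distinct monomials, so $\ker\pi_n=\mathfrak a_n$. We compute $\rho=\pi_n\circ\alpha_n\circ\beta_n$ on the variables. For $i<n$ we have $\rho(x_i)=0$, and for $i\in\N_0$ we have
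\[
\rho(x_{n+i})=t_i-(t_i^at_i^b)^{1/q}=0,\qquad \rho(y_i)=t_i^a,\qquad \rho(z_i)=t_i^b .
\]
Thus $\rho$ does not depend on $n$. Since $(\alpha_n\circ\beta_n)(\ker\rho)=\mathfrak a_n$ for every $n$, we can take $\psi=\alpha_m\circ\beta_m\circ\beta_n^{-1}\circ\alpha_n^{-1}$.
\end{proof}

We apply the claim to $n=n_p$ and $m=m_p$. Being graded, $\psi$ restricts to an automorphism of $\F_p[M_p]$, and this restriction maps $\F_p[I_p(n_p)]$ onto $\F_p[I_p(m_p)]$. Let $M'=\bigoplus_{r\in\Pi\setminus\{p\}}M_r$, and let $I'$ be the set of those elements of $M'$ whose $r$-component lies in $I_r(n_r)=I_r(m_r)$ for at least one $r$. Inside $\F_p[M_p]\otimes\F_p[M']$ we have
\[
\F_p[B(\mathbf n)]=\F_p+\F_p[I_p(n_p)]\otimes\F_p[M']+\F_p[M_p]\otimes\F_p[I'],
\]
and the same formula, with $m_p$ in place of $n_p$, gives $\F_p[B(\mathbf m)]$. Hence $\psi\otimes\mathrm{id}$ maps $\F_p[B(\mathbf n)]$ onto $\F_p[B(\mathbf m)]$.
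\end{proof}

Combining the three propositions, we arrive at our main result.

\begin{theorem}\label{main}
Let $\Pi$ be a non-empty set of prime numbers. There is a family $(S_A)_{A\subseteq\N}$ of pairwise non-isomorphic countable, torsion-free, reduced and root closed monoids such that, for every field $K$ and all distinct $A,A'\subseteq\N$,
\[
K[S_A]\cong K[S_{A'}]\quad\text{if and only if}\quad \chr K\in\Pi .
\]
In particular, the isomorphism problem for torsion-free monoids has a negative answer over every field of positive characteristic.
\end{theorem}

\begin{proof}
For $k\in\N$, let $\mathbf c_k\in\N_0^\Pi$ be the vector all of whose entries are $k$. For $p\in\Pi$, let $\mathbf c_{k,p}$ arise from $\mathbf c_k$ by replacing the entry at $p$ by $0$. For $A\subseteq\N$, we set
\[
\mathcal N_A=\{\mathbf c_{k,p}\mid k\in\N,\ p\in\Pi\}\cup\{\mathbf c_k\mid k\in A\}
\qquad\text{and}\qquad
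S_A=\bigoplus_{(\mathbf n,i)\in\mathcal N_A\times\N}B(\mathbf n).
\]
These are $\Pi$-monoids, so they are countable, torsion-free, reduced and root closed by Lemma \ref{spectrum}. The vectors in $\mathcal N_A$ without a zero entry are the $\mathbf c_k$ with $k\in A$. Hence the sets $\mathcal N_A$ are pairwise distinct, and the $S_A$ are pairwise non-isomorphic by Proposition \ref{distinct}.

``$\Rightarrow$'' Suppose that $\chr K\notin\Pi$. By Lemma \ref{spectrum}, the reduced localization of $S_A$ at a height-one prime is isomorphic to $\Lambda_p^+$ for some $p\in\Pi$. This monoid is isomorphic neither to $\N_0$ nor to $\Lambda_r^+$ for a prime $r\neq p$. So $S_A$ has no $K$-movable prime. Since $S_A\not\cong S_{A'}$, Proposition \ref{rigid} gives $K[S_A]\not\cong K[S_{A'}]$.

``$\Leftarrow$'' Let $\chr K=p\in\Pi$. Let $T$ arise from $S_A$ by replacing, for every $k\in A$, each summand $B(\mathbf c_k)$ by $B(\mathbf c_{k,p})$. By Proposition \ref{iso}, the algebras of corresponding summands are isomorphic, and taking tensor products yields $K[S_A]\cong K[T]$. Both $T$ and $S_\emptyset$ are direct sums in which $B(\mathbf n)$ occurs countably infinitely often for each $\mathbf n\in\mathcal N_\emptyset$, and which have no other summands. Thus $T\cong S_\emptyset$, and $K[S_A]\cong K[S_\emptyset]$ for every $A$.
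\end{proof}

For a single prime, the direct sums are not needed to obtain a counterexample.

\begin{example}\label{five}
Consider monomials in $x_i,y_i,z_i$ $(i\in\N_0)$ with exponents in $\Lambda_5^+$, and give $x_i$, $y_i$, $z_i$ the degrees $1$, $2$, $3$. Let $S$ be the multiplicative monoid consisting of $1$ and of the monomials with degree in $6\Lambda_5$ that involve some $y_i$ or some $z_i$. Let $T$ consist of $S$ and of the monomials with degree in $6\Lambda_5$ that involve $x_0$.
\begin{enumerate}
\item $S\not\cong T$.
\item $K[S]\cong K[T]$ if and only if $\chr K=5$.
\end{enumerate}
\end{example}

\begin{proof}
For $\Pi=\{5\}$ and $(a_5,b_5)=(2,3)$, we have $S\cong B(0)$ and $T\cong B(1)$. So 1. follows from Proposition \ref{distinct}, and 2. follows from Proposition \ref{iso}, Lemma \ref{spectrum} and Proposition \ref{rigid}.
\end{proof}

In this example, the graded automorphism $\alpha_0\circ\beta_0$ sends the variable $x_0$ to
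\[
x_0-\big((y_0+x_0^2)(z_0+x_0^3)\big)^{1/5}=-(y_0z_0+x_0^3y_0+x_0^2z_0)^{1/5}.
\]
So there is a coordinate of degree $1$ each of whose terms involves a variable of degree $2$ or $3$. This is impossible in an ordinary polynomial ring, and it is the reason why the algebra cannot detect whether $x_0$ is marked.


\section{Applications}

In this section, we draw some consequences of Theorem \ref{main} and of Proposition \ref{rigid}. First, the coefficients need not form a field.

\begin{corollary}\label{domains}
Let $\Pi$ and $(S_A)_{A\subseteq\N}$ be as in Theorem \ref{main}, and let $A\neq A'$.
\begin{enumerate}
\item If $R$ is a commutative ring of characteristic $p\in\Pi$, then $R[S_A]\cong R[S_{A'}]$.
\item If $D$ is a domain, then $D[S_A]\cong D[S_{A'}]$ if and only if $\chr D\in\Pi$.
\end{enumerate}
\end{corollary}

\begin{proof}
For 1., extend scalars from $\F_p$ to $R$. For the remaining implication in 2., extend scalars from $D$ to its quotient field and apply Theorem \ref{main}.
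\end{proof}

In the monoids of Example \ref{five}, every element is a fifth power, so they have no atoms. One might hope that a chain condition on the monoid restores a positive answer, but even half-factoriality does not. Recall that a reduced monoid is \textit{half-factorial} if each of its elements is a sum of atoms and the number of summands depends only on the element.

\begin{proposition}\label{HF}
There are continuum many pairwise non-isomorphic countable, torsion-free, reduced, root closed and half-factorial monoids whose algebras are isomorphic over every field of positive characteristic. The isomorphisms can be chosen to respect the grading by factorization length.
\end{proposition}

\begin{proof}
For a countable, torsion-free and root closed monoid $S$, let
\[
S^\sharp=\{(0,0)\}\cup(S\times\N)\subseteq\mathsf q(S)\times\Z=\mathsf q(S^\sharp).
\]
This monoid is countable, torsion-free and reduced. Suppose that a positive multiple of $(g,n)\in\mathsf q(S^\sharp)$ lies in $S^\sharp$. Then either $n=0$ and $g=0$, or $n>0$ and $g\in S$. So $S^\sharp$ is root closed. Its set of atoms is $\mathcal A=S\times\{1\}$. Each $(s,n)\in S^\sharp$ is a sum of atoms, necessarily of $n$ of them, so $S^\sharp$ is half-factorial. Moreover,
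\[
\{h\in\mathsf q(S^\sharp)\mid h+\mathcal A\subseteq\mathcal A\}=S\times\{0\},
\]
so $S^\sharp$ determines $S$ up to isomorphism. On the other hand, $K[S^\sharp]=K+Z\,K[S][Z]$ for an indeterminate $Z$, and the grading by length is the grading by powers of $Z$. This graded algebra depends only on the algebra $K[S]$. Now take the monoids $S_A^\sharp$, where $\Pi$ is the set of all primes in Theorem \ref{main}.
\end{proof}

Next we consider monoids with $p$-divisible quotient group. For this class, our results decide the isomorphism problem over every field.

\begin{proposition}\label{divisible}
Let $p$ be a prime number and let $K$ be a field. The following are equivalent:
\begin{enumerate}
\item[(a)] For all torsion-free monoids $S$ and $T$ with $p$-divisible quotient groups, $K[S]\cong K[T]$ implies $S\cong T$.
\item[(b)] $\chr K\neq p$.
\end{enumerate}
\end{proposition}

\begin{proof}
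$(a)\Rightarrow(b)$ For $\Pi=\{p\}$, the quotient groups of the monoids in Theorem \ref{main} are $\Lambda_p$-modules by Lemma \ref{spectrum}. So (a) fails in characteristic $p$.

$(b)\Rightarrow(a)$ For $P\in\mathfrak X(S)$, the quotient group of $(S_P)_{\red}$ is a homomorphic image of $\mathsf q(S)$ and hence $p$-divisible. Neither $\Z$ nor $\Lambda_r$ with $r\neq p$ is $p$-divisible. Thus $S$ has no $K$-movable prime, and Proposition \ref{rigid} applies.
\end{proof}

Non-zero Puiseux monoids are reduced and primary. The next statement therefore contains Gotti's theorem \cite[Theorem 3.2]{Go22}, and it has no restriction on the rank or on the characteristic.

\begin{corollary}\label{primary}
Let $S$ and $T$ be torsion-free monoids, where $S$ is reduced and primary. If $K[S]\cong K[T]$ for some field $K$, then $S\cong T$.
\end{corollary}

\begin{proof}
The only height-one prime of $S$ is $P=S\setminus\{0\}$, and $(S_P)_{\red}=S$. By Proposition \ref{rigid}, we may assume that $S\cong\N_0$, or that $\chr K=p$ and $S\cong\Lambda_p^+$. Comparing units and transcendence degrees, we see that $T$ is reduced and that $\mathsf q(T)$ has rank one. So $T$ is isomorphic to a non-zero submonoid of $\Q_{\geq 0}$, and hence is primary. By Proposition \ref{rigid} again, we may assume that $T$, too, is isomorphic to $\N_0$ or, if $\chr K=p$, to $\Lambda_p^+$. Since $K[\N_0]$ is noetherian and $K[\Lambda_p^+]$ is not, $S\cong T$.
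\end{proof}

\begin{remark}
The quotient group of a $\Pi$-monoid $S$ has infinite rank and violates the ascending chain condition on cyclic subgroups. Moreover, $S$ is not weakly Krull. Indeed, by Lemma \ref{spectrum}, the intersection $\bigcap_{P\in\mathfrak X(S)}S_P$ consists of all elements of $\mathsf q(S)$ with non-negative coordinates, so it is larger than $S$ and does not depend on the marking. We do not know whether a counterexample in positive characteristic can have finite rank, can have a quotient group satisfying this chain condition, or can be weakly Krull.
\end{remark}


\end{document}
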